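\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}

\theoremstyle{remark}
\newtheorem{claim}{Claim}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Hyp}{\mathbb{H}}
\newcommand{\AAA}{\mathcal{A}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\im}{im}

\title{Distal foliations and Furstenberg's structure theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
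Hurder asked whether Furstenberg's structure theory of minimal distal flows has an analogue for distal minimal sets of foliations. We show that the structure theorem fails for foliations, and we determine where the failure begins. In every codimension $q\ge2$, there is a minimal distal real analytic foliation of a closed manifold with no non-trivial equicontinuous quotient. The quotients that do occur are very general: a minimal homeomorphism is a factor of a minimal homeomorphism with distal suspension if and only if its topological entropy is zero, and one-dimensional transversals are enough for this. On the other hand, every minimal distal foliated space with totally disconnected transversals is equicontinuous.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{s: intro}

A group action on a compact metric space is called distal if no pair of distinct points can be brought arbitrarily close together. Furstenberg's structure theorem \cite{Furstenberg1963} states that every minimal distal action is built from the action on one point by a transfinite sequence of isometric extensions and inverse limits. In particular, if the action is not trivial, then it has a non-trivial equicontinuous factor. The theory also uses that factors of distal actions are distal.

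Equicontinuity and distality can be defined for a compact foliated space by using its holonomy transformations \cite[Section~3]{Hurder2014}. The equicontinuous case is rather well understood. It includes the Riemannian foliations, described by Molino \cite{Molino1988}, and that description has a topological version \cite{AlvarezCandel2009,AlvarezMoreira2016}. When the transversals are totally disconnected, Clark and Hurder proved that the smooth equicontinuous spaces are weak solenoids \cite{ClarkHurder2013}. Much less is known in the distal case, where the attention has mainly gone to entropy and secondary classes \cite{BisWalczak2011,Hurder2009}. Hurder posed the following problem \cite[Problem~20.6]{Hurder2009}: given a compact minimal set of a foliation whose holonomy pseudogroup is distal, is there an analogue of Furstenberg's structure theory that applies to it?

We understand such an analogue as a description of the pseudogroup by a tower of isometric extensions that starts at a point. We prove that no such description exists in general. The precise definitions are given in Section~\ref{s: prelim}. The first non-trivial floor of a tower would be an equicontinuous quotient, and so the negative answer is contained in our first result.

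\begin{mainthm}\label{mt: no tower}
For every $q\ge2$, there is a minimal distal real analytic foliation of codimension $q$ on a closed manifold all of whose equicontinuous quotients are trivial.
\end{mainthm}

The examples are classical: they are the horospherical foliations of closed hyperbolic manifolds. The point is that their holonomy is distal. Two nearby leaves can slowly drift apart, and holonomy stops comparing them when they no longer share a chart. The bound $q\ge2$ is optimal (Proposition~\ref{p: codim 1}).

In these examples, the holonomy pseudogroup is an isometric extension of the action of a lattice on the sphere at infinity, which is not distal. One could then try to save the theory by admitting a special class of non-distal systems as ground floors. Our main result shows that this class would have to be huge, even for leaves of dimension one. Let $\T=\R/\Z$. For a homeomorphism $S$ of a compact metric space $Y$ and $f\in C(Y,\R)$, let
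\[
S_f:Y\times\T\to Y\times\T\;,\quad S_f(y,t)=(Sy,t+f(y))\;.
\]

\begin{mainthm}\label{mt: universal}
The following properties hold:
\begin{enumerate}
\item\label{i: generic} Let $(Y,S)$ be an infinite minimal subshift with zero topological entropy. Then, for a residual set of functions $f\in C(Y,\R)$, the suspension of $S_f$ is a minimal distal foliated space.
\item\label{i: factors} A minimal homeomorphism of a compact metric space is a factor of a minimal homeomorphism with distal suspension if and only if its topological entropy is zero.
\end{enumerate}
\end{mainthm}

The closest earlier result is due to Downarowicz and Lacroix \cite{DownarowiczLacroix2012}. They proved that the systems with zero entropy are precisely the factors of the systems without asymptotic pairs, complementing a theorem of Blanchard, Host and Ruette \cite{BlanchardHostRuette2002}. For minimal systems, Theorem~\ref{mt: universal} is stronger in two ways. Distality of the suspension excludes asymptotic pairs in both time directions, as well as all proximal pairs whose orbits stay close. Moreover, over a subshift, the extension is just a circle extension.

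To prove Theorem~\ref{mt: universal}, we have to make all asymptotic pairs of $Y$ drift apart along the circle, with a single function $f$. There may be uncountably many orbits of such pairs. We perturb $f$ by assigning a small random value to every long word of $Y$. A periodicity argument shows that the drift of a given pair involves many independent values, and therefore it stays bounded with exponentially small probability. Zero entropy then allows us to sum over all pairs.

The transversals in Theorem~\ref{mt: universal}-\eqref{i: generic} have dimension one. Our last result shows that this dimension cannot be lowered. With totally disconnected transversals, the structure theorem is true, and the tower has a single floor.

\begin{mainthm}\label{mt: matchbox}
Every compact minimal distal foliated space with totally disconnected transversals is equicontinuous.
\end{mainthm}

For actions of finitely generated groups, this is a theorem of Auslander, Glasner and Weiss \cite{AuslanderGlasnerWeiss2007}; see also \cite{Reid2020}. A natural proof in that case observes that the symbolic factors are distal, and hence finite. This cannot be repeated as it stands, because distality of foliated spaces does not pass to quotients. We combine the usual argument with shortest separating words with Ellis's theorem \cite{Ellis1958}, applied only to the isotropy of one point acting on one fiber of the symbolic coding.

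\section{Preliminaries}\label{s: prelim}

We refer to \cite{CandelConlon2000} for foliated spaces, and to \cite{AlvarezCandel2009} for pseudogroups and their equivalences. All foliated spaces are assumed to be compact and metrizable, and all metrics are denoted by $d$.

\subsection{Holonomy and distality}\label{ss: holonomy}

Let $X$ be a foliated space, with a finite atlas of charts $U_i\cong B_i\times T_i$, where every $B_i$ is a Euclidean ball. The fibers of the projections $p_i:U_i\to T_i$ are the plaques. We always assume that the atlas is \emph{regular}. This means that every chart extends to a chart defined around $\ol{U_i}$, and that a plaque of $U_i$ meets at most one plaque of $U_j$. The space $T=\bigsqcup_iT_i$ is equipped with a metric that extends to its compact closure in the larger transversals.

There are homeomorphisms $h_{ij}:p_j(U_i\cap U_j)\to p_i(U_i\cap U_j)$ determined by $h_{ij}p_j=p_i$. They generate the holonomy pseudogroup $\HH$ on $T$. For a sequence of indices $\II=(i_0,\dots,i_n)$, let
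\[
h_\II=h_{i_ni_{n-1}}\cdots h_{i_1i_0}\;,
\]
defined on its natural domain. Following \cite[Section~3]{Hurder2014}, $X$ is called \emph{distal} if it has a regular atlas such that
\begin{equation}\label{distal}
\inf\{\,d(h_\II u,h_\II v)\mid u,v\in\dom h_\II\,\}>0
\end{equation}
for all $u\ne v$ in $T$. Here $\II$ varies, and the infimum of the empty set is $\infty$.

A family of partial maps of a metric space is called \emph{equicontinuous} if, for every $\epsilon>0$, there is some $\delta>0$ such that $d(gu,gv)<\epsilon$ for all maps $g$ in the family and $u,v\in\dom g$ with $d(u,v)<\delta$. It is said that $X$ is \emph{equicontinuous} if $\HH$ is strongly equicontinuous in the sense of \cite[Section~8]{AlvarezCandel2009}. This property is invariant by equivalences of pseudogroups, as shown there. Thus it holds if a pseudogroup equivalent to $\HH$ has a symmetric set of generators whose composites form an equicontinuous family.

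\subsection{Nearby paths}\label{ss: paths}

Fix compact sets $C_i\subset U_i$ and a number $\eta>0$ so that every closed ball of radius $2\eta$ in $X$ is contained in some $C_i$. Let $c,c':[0,1]\to X$ be paths such that $d(c(t),c'(t))\le\eta$ for all $t$, and $c(0),c'(0)\in U_i$. Subdividing $[0,1]$, we get a sequence $\II=(i=i_0,i_1,\dots,i_n)$ and times $0=t_0=t_1<\dots<t_{n+1}=1$ such that both paths map $[t_k,t_{k+1}]$ into $C_{i_k}$ for $1\le k\le n$. We say that $\II$ \emph{covers} both paths. If they are leafwise, then
\[
h_\II p_ic(0)=p_{i_n}c(1)\;,\quad h_\II p_ic'(0)=p_{i_n}c'(1)\;.
\]

\subsection{Quotients}\label{ss: quotients}

A \emph{quotient} of $X$ is given by a regular atlas, a metric space $T'$, continuous maps $\phi_i:T_i\to T'$, and homeomorphisms $g_{ij}=g_{ji}^{-1}$ between open subsets of $T'$, such that
\[
\phi_ih_{ij}=g_{ij}\phi_j\quad\text{on $\dom h_{ij}$}\;.
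\]
The maps $g_\II$ are defined like the maps $h_\II$. The quotient is called \emph{equicontinuous} if the maps $g_\II$ form an equicontinuous family, and \emph{trivial} if every $\phi_i$ is locally constant. We do not require the maps $\phi_i$ to be open or onto, nor the atlas to be the one in~\eqref{distal}. This generality only makes Theorem~\ref{mt: no tower} stronger.

\subsection{Suspensions and subshifts}\label{ss: subshifts}

The \emph{suspension} of a homeomorphism $F$ of a compact metric space $Z$ is the quotient of $Z\times\R$ by $(z,t+1)\sim(Fz,t)$, foliated by the images of the lines $\{z\}\times\R$. It is minimal just when $F$ is minimal. A pair $z\ne z'$ is \emph{asymptotic} if $d(F^nz,F^nz')\to0$ as $n\to+\infty$.

A \emph{subshift} is a closed subset $Y\subset A^\Z$, for a finite set $A$, invariant by the shift $(Sy)_i=y_{i+1}$. We use the metric $d(y,y')=2^{-\min\{\,|i|\,:\,y_i\ne y'_i\,\}}$. Let $y_{[i,j]}$ denote the word $y_i\cdots y_j$, and let $N(m)$ be the number of words of length $m$ that occur in $Y$. The topological entropy of $S$ is $\lim_m\frac1m\log N(m)$.

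Suppose that $Y$ is infinite and minimal. Then it has no periodic points. Hence, by compactness, for every $b$, no sufficiently long word of $Y$ has a period $\le b$. Moreover $N(m+1)>N(m)$ for all $m$, and so there are arbitrarily long words with two extensions to the left. It follows that the compact set
\[
\AAA=\{\,(y,y')\in Y\times Y\mid y_0\ne y'_0,\ y_i=y'_i\ \text{for all $i\ge1$}\,\}
\]
is not empty. Every asymptotic pair of $S$ is a shift of a pair in $\AAA$.

We will use the following two theorems.

\begin{thm}[Blanchard, Host and Ruette \cite{BlanchardHostRuette2002}]\label{t: BHR}
Every homeomorphism of a compact metric space with positive topological entropy has an asymptotic pair.
\end{thm}

\begin{thm}[Boyle, D.~Fiebig and U.~Fiebig \cite{BoyleFiebigFiebig2002}]\label{t: BFF}
Every homeomorphism of a compact metric space with zero topological entropy is a factor of a subshift with zero topological entropy.
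\end{thm}

\section{Distal foliations without equicontinuous quotients}\label{s: no tower}

Consider an equicontinuous quotient of a foliated space $X$, and let $\Phi_i=\phi_ip_i:U_i\to T'$. Let us say that a path $c$ in $X$ is \emph{flat} if $\Phi_ic$ is locally constant on $c^{-1}(U_i)$ for every $i$. For instance, leafwise paths are flat. Take $\eta$ as in Section~\ref{ss: paths}.

\begin{lem}\label{l: flat}
Let $a,b\in U_i$. Suppose that there are flat paths $c_n$ and $c'_n$ such that $d(c_n(t),c'_n(t))\le\eta$ for all $n$ and $t$, and
\[
c_n(0)\to a\;,\quad c'_n(0)\to b\;,\quad d(c_n(1),c'_n(1))\to0\;.
\]
Then $\Phi_i(a)=\Phi_i(b)$.
\end{lem}

\begin{proof}
For large $n$, take a sequence $\II_n$ that covers $c_n$ and $c'_n$, starting with $i$ and ending with some $j_n$. We have $\Phi_j=g_{jk}\Phi_k$ on $U_j\cap U_k$, and the paths are flat. So
\[
g_{\II_n}\Phi_ic_n(0)=\Phi_{j_n}c_n(1)\;,\quad g_{\II_n}\Phi_ic'_n(0)=\Phi_{j_n}c'_n(1)\;.
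\]
The distance between the right-hand sides tends to zero because every $\Phi_j$ is uniformly continuous on $C_j$. The inverse of $g_{\II_n}$ is the map associated to the reversed sequence. Therefore $d(\Phi_ic_n(0),\Phi_ic'_n(0))\to0$ by equicontinuity.
\end{proof}

Now let $\Gamma\backslash\Hyp^q$ be a closed hyperbolic manifold of dimension $q\ge2$, which exists by \cite{Borel1963}. Let $M$ be its unit tangent bundle, with the Sasaki metric, and let $\psi_s$ be the geodesic flow. Let $\FF$ be the strong stable foliation of $\psi_s$. Its leaves lift to the fields of unit normal vectors of the horospheres that point into the corresponding horoballs. It is a real analytic foliation of codimension $q$, and it is minimal \cite{Hedlund1936,Anosov1967}.

\begin{prop}\label{p: horospherical distal}
$(M,\FF)$ is distal.
\end{prop}

\begin{proof}
Use the hyperboloid model of $\Hyp^q$ in Minkowski space, with Lorentz product $\langle\cdot,\cdot\rangle$, and let $C$ be the positive light cone, without its vertex. The map
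\[
D:T^1\Hyp^q\to C\;,\quad D(x,v)=x+v\;,
\]
is a $\Gamma$-equivariant submersion whose fibers are the lifted leaves. Take a regular atlas of $M$ defined by small submersion charts of $D$. Then every $T_i$ is a relatively compact open subset of $C$, and every $h_{ij}$ is the restriction of an element of $\Gamma$. So the same is true for every $h_\II$.

If~\eqref{distal} fails for $u,v\in T_i$, then there are $\gamma_n\in\Gamma$ such that $\gamma_nu$ and $\gamma_nv$ converge to the same point $w\in C$. We get $\langle u,v\rangle=\langle w,w\rangle=0$. Orthogonal vectors of $C$ are proportional, and so $v=\lambda u$ for some $\lambda>0$. Then $w=\lambda w$, which gives $u=v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mt: no tower}]
It remains to show that any equicontinuous quotient of $(M,\FF)$ is trivial. We keep the notation of Lemma~\ref{l: flat}.

\begin{claim}\label{cl: flow}
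The orbits of the geodesic flow are flat.
\end{claim}

Let $0<s<\eta$, and suppose that $a,\psi_sa\in U_i$. Choose upper half-space coordinates $(x,t)\in\R^{q-1}\times(0,\infty)$ so that $a$ lifts to the upward unit vector at $(0,1)$. Then $\psi_sa$ lifts to the upward unit vector at $(0,e^s)$.

For large $R$, take a Euclidean sphere of radius $R$ that passes through $(0,e^s)$ and is tangent to $\{t=0\}$ at some point $(\xi_R,0)$. It is a horosphere. Let $t_R(x)$ be the height of its lower half over $x$. Move $x$ along the segment from $0$ to $\xi_R$, and stop when $t_R(x)=1$. During this motion, $t_R(x)$ decreases from $e^s$ to $1$. Let $c_R$ be the path described by the upward unit vector at $(x,1)$, and let $c'_R$ be the path described by the inward unit normal of the sphere at $(x,t_R(x))$. Both paths are leafwise.

The angle between that normal and the upward direction has cosine $1-t_R(x)/R$, and so it tends uniformly to zero as $R\to\infty$. Hence the distance between $c_R$ and $c'_R$ is at most $\log t_R(x)+o(1)\le s+o(1)$, and the distance between their final points tends to zero. Their initial points converge to the lifts of $a$ and $\psi_sa$. After projecting to $M$, Lemma~\ref{l: flat} gives $\Phi_i(a)=\Phi_i(\psi_sa)$. This proves Claim~\ref{cl: flow}.

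Now let $a,b\in U_i$ be close points in the same local strong unstable leaf. The points $\psi_{-s}a$ and $\psi_{-s}b$ stay $\eta$-close for $s\ge0$, and their distance tends to zero. By Claim~\ref{cl: flow}, we can apply Lemma~\ref{l: flat} to longer and longer segments of these two orbits, obtaining $\Phi_i(a)=\Phi_i(b)$.

Thus $\Phi_i$ is locally constant along the strong stable leaves, the flow lines and the strong unstable leaves. These three foliations are complementary. So every point near a given point of $U_i$ can be reached from it by three short moves along them, and $\Phi_i$ is locally constant. Since $p_i$ is open, $\phi_i$ is also locally constant.
\end{proof}

\section{Distal extensions of systems with zero entropy}\label{s: universal}

In Sections~\ref{ss: drift} and~\ref{ss: circle}, $(Y,S)$ is an infinite minimal subshift with zero topological entropy, and $C(Y,\R)$ has the supremum norm.

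\subsection{Drift of asymptotic pairs}\label{ss: drift}

For $f\in C(Y,\R)$, $y,y'\in Y$ and a finite interval $J\subset\Z$, let
\[
\Delta_f^J(y,y')=\sum_{i\in J}\big(f(S^iy)-f(S^iy')\big)\;.
\]
Given $L>0$, let $\OO_L$ be the set of functions $f$ such that, for every $(y,y')\in\AAA$, there is a finite interval $J\subset[1,\infty)$ with $|\Delta_f^J(y,y')|>L$.

\begin{prop}\label{p: open and dense}
$\OO_L$ is open and dense in $C(Y,\R)$.
\end{prop}

\begin{proof}
Let $f\in\OO_L$. Since $\AAA$ is compact, there are finitely many intervals $J$ such that the maximum of the corresponding functions $|\Delta_f^J|$ is $>L$ on $\AAA$. This inequality persists under small perturbations of $f$. So $\OO_L$ is open.

The functions that depend on finitely many coordinates are dense in $C(Y,\R)$. Let $f_0$ depend only on $y_{[-r,r]}$, and let $\epsilon>0$. We look for some $f\in\OO_L$ with $\|f-f_0\|\le\epsilon$. Fix an integer $b$ with $\epsilon b>L$. Then fix an integer $m>\max\{r,b\}$ so large that no word of $Y$ of length $2m$ has a period $\le b$, and
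\begin{equation}\label{union bound}
N(4m)^2\,(1-2^{-b})^{\lfloor m/b\rfloor}<1\;.
\end{equation}
This is possible because $\log N(4m)=o(m)$.

For every word $w$ of length $3m+1$, choose a sign $\xi(w)=\pm1$. The choices are random, uniform and independent. Define
\[
f(y)=f_0(y)+\epsilon\,\xi(y_{[-3m,0]})\;.
\]
Let $J_*=\{2m+1,\dots,3m\}$. For $i\in J_*$ and $z\in Y$, consider the \emph{window} $W_i(z)=z_{[i-3m,i]}$. All of these windows contain the coordinate $z_0$, and they are determined by the word $z_{[1-m,3m]}$, of length $4m$.

Fix $(y,y')\in\AAA$, and write $u_t=y_t=y'_t$ for $t\ge1$. For $i\in J_*$, we have $f_0(S^iy)=f_0(S^iy')$ because $i>r$. Hence
\begin{equation}\label{Delta}
\Delta_f^J(y,y')=\epsilon\sum_{i\in J}\big(\xi(W_i(y))-\xi(W_i(y'))\big)
\end{equation}
for every interval $J\subset J_*$. Note that $W_i(y)\ne W_i(y')$ since $y_0\ne y'_0$. We have to control the other possible coincidences between windows. Let us say that $z\in\{y,y'\}$ \emph{repeats with lag} $k\ge1$ if $W_i(z)=W_{i+k}(z')$ for some $z'\in\{y,y'\}$ and some $i$ with $i,i+k\in J_*$.

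\begin{claim}\label{cl: repeats}
Every lag is $>b$, and at most one of $y$ and $y'$ repeats.
\end{claim}

If $z$ repeats with lag $k$, then $k<m$, and $z_t=z'_{t+k}$ for $i-3m\le t\le i$. In particular,
\[
z_0=u_k\;,\qquad u_t=u_{t+k}\quad(1\le t\le2m)\;.
\]
So $u_1\cdots u_{2m}$ has period $k$, which forces $k>b$. Suppose that $y$ repeats with lag $k$ and $y'$ repeats with lag $k'$. Then, as in the elementary case of the periodicity lemma of Fine and Wilf \cite{FineWilf1965},
\[
y_0=u_k=u_{k+k'}=u_{k'}=y'_0\;.
\]
This contradiction proves Claim~\ref{cl: repeats}.

Exchanging $y$ and $y'$ only changes the sign in~\eqref{Delta}. So we can assume that $y$ does not repeat. Choose disjoint intervals $J_1,\dots,J_{\lfloor m/b\rfloor}\subset J_*$, each of them with $b$ elements, numbered from right to left. Fix an index $l$. The $b$ words $W_i(y)$, $i\in J_l$, have the following properties:
\begin{itemize}
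\item They are different from each other, because $y$ does not repeat.
\item They are different from all windows of $y$ and $y'$ with index in $J_1\cup\dots\cup J_{l-1}$, for the same reason.
\item They are different from the words $W_j(y')$, $j\in J_l$. Indeed, $W_i(y)\ne W_i(y')$, and a coincidence with $j\ne i$ would be a repetition with lag $<b$.
\end{itemize}
Let us condition on the values of $\xi$ at all other words. By~\eqref{Delta}, this determines $\Delta_f^{J_1}(y,y'),\dots,\Delta_f^{J_{l-1}}(y,y')$, and
\[
\Delta_f^{J_l}(y,y')=\epsilon\sum_{i\in J_l}\xi(W_i(y))+\text{constant}\;.
\]
The values obtained when these $b$ signs are all positive and all negative differ by $2\epsilon b>2L$. So one of them has absolute value $>L$. Thus the conditional probability of $|\Delta_f^{J_l}(y,y')|\le L$ is at most $1-2^{-b}$. By induction on $l$, the probability that $|\Delta_f^{J_l}(y,y')|\le L$ for all $l$ is at most $(1-2^{-b})^{\lfloor m/b\rfloor}$.

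According to~\eqref{Delta}, this event depends on $(y,y')$ only through the words $y_{[1-m,3m]}$ and $y'_{[1-m,3m]}$. So there are at most $N(4m)^2$ events of this kind. By~\eqref{union bound}, some choice of $\xi$ avoids all of them, and then $f\in\OO_L$.
\end{proof}

\begin{cor}\label{c: drift}
For a residual set of functions $f\in C(Y,\R)$, the following properties hold for all $y\ne y'$ in $Y$:
\begin{enumerate}
\item\label{i: forward} If $y_i=y'_i$ for all $i\gg0$, then the sequence $\Delta_f^{[0,n]}(y,y')$, $n\ge0$, is unbounded.
\item\label{i: backward} If $y_i=y'_i$ for all $i\ll0$, then the sequence $\Delta_f^{[-n,-1]}(y,y')$, $n\ge1$, is unbounded.
\end{enumerate}
\end{cor}

\begin{proof}
A pair as in~\eqref{i: forward} is a shift of a pair in $\AAA$, and every sum over an interval is a difference of two partial sums. So~\eqref{i: forward} holds for $f\in\bigcap_{L=1}^\infty\OO_L$. For~\eqref{i: backward}, apply the same argument to $S^{-1}$, which is conjugate to the shift on the reversed sequences.
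\end{proof}

\subsection{The circle extension}\label{ss: circle}

\begin{proof}[Proof of Theorem~\ref{mt: universal}-\eqref{i: generic}]
Take $f$ as in Corollary~\ref{c: drift}. Let $F=S_f$, and equip $Z=Y\times\T$ with the maximum of the metrics of the factors.

We first show that $F$ is minimal, using the standard criterion for group extensions \cite{Furstenberg1961}. Let $Z_0\subset Z$ be a minimal set. It projects onto $Y$. The rotations of $\T$ commute with $F$, and two minimal sets are equal or disjoint. Therefore the fibers of $Z_0\to Y$ are cosets of the closed group of rotations that preserve $Z_0$. If $Z_0\ne Z$, this group has some finite order $k$. Then a function $\theta:Y\to\T$ is well defined by $\theta(y)=kt$ for $(y,t)\in Z_0$. It is continuous because its graph is closed, and $\theta S-\theta=kf$ modulo $1$. For $(y,y')\in\AAA$, we get
\[
k\,\Delta_f^{[0,n]}(y,y')\equiv\theta(S^{n+1}y)-\theta(S^{n+1}y')-\theta(y)+\theta(y')\pmod1\;.
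\]
The right-hand side converges in $\T$. The left-hand side is a real sequence whose increments tend to zero. So it converges in $\R$, contradicting Corollary~\ref{c: drift}.

Next, take $z=(y,t)$ and $z'=(y',t')$ in $Z$ with $z\ne z'$. Let $I(z,z')$ be the set of integers $n$ such that $d(F^jz,F^jz')\le1/4$ for all $j$ between $0$ and $n$, including both. We claim that
\begin{equation}\label{locally distal}
\inf\{\,d(F^nz,F^nz')\mid n\in I(z,z')\,\}>0\;.
\end{equation}
If $y=y'$, then $d(F^nz,F^nz')$ is constant. If $y\ne y'$, we show that $I(z,z')$ is finite. Suppose that it contains all $n\ge0$. Then $y_n=y'_n$ for $n\ge0$. Lifting $t$ and $t'$ to $\R$, the numbers $t-t'+\Delta_f^{[0,n]}(y,y')$ are within $1/4$ of $\Z$. Their increments tend to zero, and so they are eventually within $1/4$ of a single integer. This contradicts Corollary~\ref{c: drift}-\eqref{i: forward}. In the same way, $I(z,z')$ cannot contain all $n\le0$ by Corollary~\ref{c: drift}-\eqref{i: backward}. This proves~\eqref{locally distal}.

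Finally, cover $Z$ by finitely many open sets $O_\alpha$ of diameter $\le1/4$. The images of the sets
\[
O_\alpha\times\big(\tfrac\beta3-\tfrac14,\tfrac\beta3+\tfrac14\big)\quad(\beta=0,1,2)
\]
form a regular atlas of the suspension, whose transversals are copies of the sets $O_\alpha$. Every $h_{ij}$ is a restriction of $F^{-1}$, the identity or $F$. So every $h_\II$ is a restriction of some $F^n$, and its partial composites run through all exponents between $0$ and $n$. If $z,z'\in\dom h_\II$, then the images of $z$ and $z'$ by each partial composite lie in a common set $O_\alpha$. Thus $n\in I(z,z')$, and~\eqref{distal} follows from~\eqref{locally distal}.
\end{proof}

\subsection{Characterization of the factors}

\begin{proof}[Proof of Theorem~\ref{mt: universal}-\eqref{i: factors}]
Let $R$ be a minimal homeomorphism with zero entropy. If its space is finite, then the suspension of $R$ is a circle, which is distal. Otherwise, by Theorem~\ref{t: BFF}, $R$ is a factor of a subshift with zero entropy. Any minimal subset $Y$ of this subshift maps onto the space of $R$, and therefore it is infinite. So $R$ is a factor of the homeomorphisms $S_f$ given by part~\eqref{i: generic}.

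Conversely, suppose that a minimal homeomorphism $F$ has a factor with positive entropy. Then $F$ has positive entropy, and it has an asymptotic pair $(z,z')$ by Theorem~\ref{t: BHR}. These points are in different orbits. Indeed, if $z'=F^kz$, then any limit point of the forward orbit of $z$ is periodic, and the space is finite by minimality.

Take any regular atlas of the suspension. The flow lines $c$ and $c'$ through $z$ and $z'$ satisfy $d(c(t),c'(t))\to0$ as $t\to+\infty$. So they are $\eta$-close from some time $t_0$ on, and $c(t_0),c'(t_0)\in U_i$ for some $i$. The points $u=p_ic(t_0)$ and $v=p_ic'(t_0)$ are different because they represent different leaves. Let $\II_t$ be a sequence that starts with $i$ and covers both paths on $[t_0,t]$. Then $u,v\in\dom h_{\II_t}$, and $d(h_{\II_t}u,h_{\II_t}v)\to0$ because every $p_j$ is uniformly continuous on $C_j$. Thus the suspension is not distal.
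\end{proof}

\section{Totally disconnected transversals}\label{s: matchbox}

In this section, $X$ is a minimal foliated space, with a regular atlas that satisfies~\eqref{distal} and such that $T$ is totally disconnected. So the compact open sets form a base of $T$.

\begin{lem}\label{l: clopen}
There is a non-empty compact open set $K\subset T$ such that $\HH|_K$ is generated by a finite symmetric set $E$ of homeomorphisms between clopen subsets of $K$, each of which is a restriction of some $h_\II$.
\end{lem}

\begin{proof}
Take an open cover $\{V_i\}$ of $X$ with $\ol{V_i}\subset U_i$, and let $T_0=\bigsqcup_ip_i(V_i)$. Let $K$ be a compact open set containing $\bigsqcup_ip_i(\ol{V_i})$. For all $i$ and $j$, choose a compact open set between $p_j(\ol{V_i}\cap\ol{V_j})$ and $K\cap h_{ij}^{-1}(K)$, and put the restriction of $h_{ij}$ to it in $E$. Every leafwise path can be covered by a sequence of sets $V_i$. So these maps generate all germs of $\HH$ between points of $T_0$. Every point of $K$ is mapped into $T_0$ by some $h_\II$. By compactness, $K$ is covered by finitely many compact open subsets mapped into $T_0$ in this way. Add the corresponding restrictions to $E$, and then add all inverses.
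\end{proof}

The composites of elements of $E$, with their natural domains, will be called \emph{words}. The identity of $K$ is the word of length zero. Words have clopen domains, and their orbits are dense in $K$. By~\eqref{distal}, the words defined at two distinct points keep those points at a distance bounded away from zero.

\begin{proof}[Proof of Theorem~\ref{mt: matchbox}]
Since $\HH$ is equivalent to $\HH|_K$, it is enough to prove that the words form an equicontinuous family. Given $\epsilon>0$, let $\PP$ be a finite clopen partition of $K$ into sets of diameter $<\epsilon$, such that the domain of every element of $E$ is a union of atoms. For $x,y\in K$, let $\tau(x,y)$ be the least length of a word that is defined at $x$ and $y$ and sends them to different atoms. If there is no such word, let $\tau(x,y)=\infty$. The following properties are immediate:
\begin{itemize}
\item If $\tau(x,y)\ge n$, then the same words of length $\le n$ are defined at $x$ and $y$.
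\item For every finite $n$, the condition $\tau\ge n$ defines an equivalence relation with clopen classes.
\item If $h\in E$ is defined at $x$ and $y$, then $\tau(x,y)-1\le\tau(hx,hy)\le\tau(x,y)+1$.
\end{itemize}
If the finite values of $\tau$ are bounded, then $\{\tau=\infty\}$ is a neighborhood of the diagonal, and this gives the required $\delta$. So let us suppose that $\tau$ takes arbitrarily large finite values, and derive a contradiction.

\begin{claim}\label{cl: words}
There are points $a,b\in K$ with $\tau(a,b)=0$, and words $w_k$ defined at both of them, such that $w_ka\to a$ and $\tau(w_ka,w_kb)\to\infty$.
\end{claim}

If $\tau(x,y)=n$, then $\tau$ takes the values $n,n-1,\dots,0$ along a shortest word that separates $x$ and $y$. Reverse that word, let $n\to\infty$, and use the compactness of $K$ and the finiteness of $E$. We get points $a$ and $b$, and a sequence $h_1,h_2,\ldots\in E$, such that $a_m=h_m\cdots h_1a$ and $b_m=h_m\cdots h_1b$ are defined and $\tau(a_m,b_m)=m$ for all $m\ge0$. By minimality and compactness, for every $k\ge1$, there is some $n_k$ such that every point of $K$ is sent into the ball of center $a$ and radius $1/k$ by a word of length $\le n_k$. Take $m=n_k+k$, and let $v$ be such a word for $a_m$. It is also defined at $b_m$, and $\tau(va_m,vb_m)\ge k$. So Claim~\ref{cl: words} holds with $w_k=vh_m\cdots h_1$.

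Consider the closed set $Z=\{\,z\in K\mid\tau(a,z)=\infty\,\}$, which does not contain $b$. Every word defined at $a$ is defined on $Z$. Let $\Omega$ be the closure in $K^Z$ of the restrictions of these words, with the topology of pointwise convergence, and let
\[
\Sigma=\{\,\sigma\in\Omega\mid\sigma(a)=a\,\}\;.
\]
By distality, the elements of $\Omega$ are injective. The relation $\{\tau=\infty\}$ is closed and invariant, and so the elements of $\Sigma$ map $Z$ into $Z$.

\begin{claim}\label{cl: group}
$\Sigma$ is a group of bijections of $Z$.
\end{claim}

Let $\sigma,\sigma'\in\Sigma$ be the limits of nets of words $v_\alpha$ and $v'_\beta$. Fix $\alpha$. Since $v'_\beta a\to a$, the word $v_\alpha v'_\beta$ is eventually defined at $a$. Since $v_\alpha$ is continuous and $\sigma'(Z)\subset Z\subset\dom v_\alpha$, these words converge to $v_\alpha\sigma'$ on $Z$. So $v_\alpha\sigma'\in\Omega$, and therefore $\sigma\sigma'=\lim_\alpha v_\alpha\sigma'\in\Sigma$. Thus $\Sigma$ is a compact monoid with continuous right multiplications. We now follow Ellis \cite{Ellis1958}. For any $\sigma\in\Sigma$, the compact subsemigroup $\Sigma\sigma$ contains an idempotent. An injective idempotent map is the identity, and so $\sigma$ has a left inverse in $\Sigma$. A monoid whose elements have left inverses is a group, which proves Claim~\ref{cl: group}.

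Let $\sigma$ be a cluster point of the sequence $(w_k)$ in $K^{Z\cup\{b\}}$. By Claim~\ref{cl: words}, we have $\sigma|_Z\in\Sigma$, and $\sigma(b)\in Z$ because the sets $\{\tau\ge n\}$ are closed. By Claim~\ref{cl: group}, $\sigma(b)=\sigma(z)$ for some $z\in Z$. Hence $\inf_kd(w_kb,w_kz)=0$. Since $b\ne z$, this contradicts distality.
\end{proof}

Clark and Hurder proved that every equicontinuous matchbox manifold with a leafwise smooth structure is homeomorphic to a weak solenoid, that is, to an inverse limit of finite coverings of a closed manifold \cite{ClarkHurder2013}. So we get the following.

\begin{cor}\label{c: solenoid}
Every minimal distal matchbox manifold with a leafwise smooth structure is homeomorphic to a weak solenoid.
\end{cor}

\section{Examples and open problems}\label{s: examples}

\subsection{Codimension one}

The next result is an easy consequence of Sacksteder's work. It shows that the codimension in Theorem~\ref{mt: no tower} cannot be lowered.

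\begin{prop}\label{p: codim 1}
Every distal minimal set of a transversely oriented $C^2$ foliation of codimension one on a closed connected manifold is equicontinuous.
\end{prop}

\begin{proof}
A minimal set is either the whole manifold or has totally disconnected transversals. By Theorem~\ref{mt: matchbox}, we only have to consider the first case. Suppose that some leaf has holonomy. Then there is an increasing map $h=h_\II$ that fixes a point $u$ and is not the identity around $u$. Take $v$ close to $u$ with $hv\ne v$. Replacing $h$ with $h^{-1}$ if necessary, $hv$ is between $u$ and $v$. Then $h^nv$ converges to a fixed point $u'\ne v$ of $h$, and the pair $(u',v)$ contradicts~\eqref{distal}. So the foliation has no holonomy. By \cite[Theorem~6]{Sacksteder1965}, its holonomy transformations are translations in suitable continuous transverse coordinates.
\end{proof}

\subsection{Minimal sets of flows on $4$-manifolds}

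The spaces of Theorem~\ref{mt: universal}-\eqref{i: generic} occur as minimal sets of topological foliations of closed manifolds. Embed $(Y,S)$ in a horseshoe, with enough branches, of a diffeomorphism of the $2$-sphere, and extend $f$ continuously to the sphere. The suspension of the resulting skew product is a closed $4$-manifold with a one-dimensional topological foliation. It contains the suspension of $S_f$ as a minimal set.

Observe that $S_f$ is not distal as a homeomorphism, because its factor $S$ has asymptotic pairs. In fact, $S$ can be weakly mixing; for instance, we can take Chac\'on's subshift. So it is essential in Theorem~\ref{mt: universal} that holonomy is computed with small charts, instead of with a global cross-section.

\subsection{Open problems}

\subsubsection{Descriptions from the top}

Our results exclude towers that start at a point. They do not exclude a weaker kind of description, where the ground floor is left unspecified. In Section~\ref{s: no tower}, the light cone fibers over the sphere at infinity, and $\Gamma$ preserves the logarithmic metric of the rays. In Section~\ref{s: universal}, the circles play the same role. Is every minimal distal foliated space with more than one leaf obtained from some quotient by a non-trivial tower of isometric extensions?

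\subsubsection{Transverse regularity}

The functions $f$ of Corollary~\ref{c: drift} are not H\"older continuous, because H\"older functions have bounded drift along asymptotic pairs. Which minimal systems with zero entropy are factors of distal minimal sets of $C^1$ or $C^\infty$ suspension foliations?

\end{document}
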